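# Blaschke products minimize the $W^{1/p,p}$ energy: a short proof from a single exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Martino, Mazowiecka and Schikorra that, for $1<p\le4$, the minimizers of the $W^{1/p,p}$ energy among circle maps of given degree are the finite Blaschke products and their conjugates. The main new observation is that, for $p<q$, the $p$-energy of a map is an average of the $q$-energies of its compositions with Möbius transformations. This reduces the theorem to $p=4$, where it follows from Dirichlet's principle. No series expansion of the energy and no regularity theory are needed. The proof includes the equality case at $p=4$, which the original argument does not reach.

## 1. Introduction

Let $\mathbb D\subset\mathbb C$ be the open unit disc and $\mathbb S^1=\partial\mathbb D$. For $1<p<\infty$ and measurable $u:\mathbb S^1\to\mathbb C$, put
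$$
E_p(u)=\int_{\mathbb S^1}\int_{\mathbb S^1}\frac{|u(x)-u(y)|^p}{|x-y|^2}\,dx\,dy,
$$
where $dx,dy$ denote arclength. The class $W^{1/p,p}(\mathbb S^1,\mathbb S^1)$ consists of the maps $u:\mathbb S^1\to\mathbb S^1$ with $E_p(u)<\infty$, taken up to equality almost everywhere. These maps have a degree, whose definition is recalled in Section 2. Write
$$
m_a(z)=\frac{z-a}{1-\bar az}\quad(a\in\mathbb D),\qquad
\mathcal B_d=\Big\{e^{i\theta}\prod_{j=1}^d m_{a_j}:\ \theta\in\mathbb R,\ a_j\in\mathbb D\Big\}\quad(d\ge1).
$$

**Theorem 1** ([9, Theorem 1.3]). *Let $1<p\le4$, and let $u\in W^{1/p,p}(\mathbb S^1,\mathbb S^1)$ have degree $d\in\mathbb Z$. Then*
$$
E_p(u)\ \ge\ |d|\,E_p(\mathrm{id})=|d|\,2^p\pi^{3/2}\,\frac{\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)}. \tag{1}
$$
*Equality holds if and only if $u\in\mathcal B_d$ when $d>0$, $\bar u\in\mathcal B_{|d|}$ when $d<0$, and $u$ is constant when $d=0$.*

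### Previous results

The bound $|\deg u|\le C_pE_p(u)$ is due to Bourgain, Brezis and Mironescu [2]. The minimization problem is posed in [5, Open Problems 23 and 24] and [4, Open Problem 5.4]. The case $p=2$ is classical; see [12, 1]. Dou and Jin [7] obtained the correct order $C_p=O(p-1)$ as $p\downarrow1$ by averaging the quadratic inequality over the powers $u^n$. Martino, Mazowiecka and Schikorra [8] settled degree one for $p$ near $2$, and showed that (1) fails for $p>8$.

The same authors then obtained Theorem 1 in [9]. Theirs is the only proof I know of. It has two parts.

* For the inequality, they expand $E_p(u)$ as an infinite linear combination of the energies $E_2(u^n)$. They compute the coefficients with Gamma functions and establish their decay, their signs and a moment identity. The ranges $p\le2$ and $p>2$ need different arguments.
* For the equality case with $p>2$, they first prove that minimizers belong to $H^{1/2}$. This uses the Hölder regularity theorem of [10] and a difference-quotient bootstrap adapted from [3]. They conclude with the classification of half-harmonic maps [11].

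The bootstrap requires $p<4$. Thus the equality case at $p=4$ is stated in [9], but is not covered by the proof there.

### What is new

We replace the first part by the following formula, which reduces the whole theorem to one exponent.

**Theorem 2.** *For $1<p<q<\infty$ there is a probability measure $\nu$ on $\mathbb D$ such that every measurable $u:\mathbb S^1\to\mathbb S^1$ satisfies*
$$
\frac{E_p(u)}{E_p(\mathrm{id})}=\int_{\mathbb D}\frac{E_q(m_a\circ u)}{E_q(\mathrm{id})}\,d\nu(a).
$$

Composition with $m_a$ preserves the degree and the class $\mathcal B_d$. Hence Theorem 1 for $p=4$ implies Theorem 1 for all $p<4$, including the equality case.

The second part becomes unnecessary. For $p=4$ and smooth $u$ with harmonic extension $U$, we use $U^2$ as a competitor in Dirichlet's principle. This comparison is the case $n=2$ of the one in [9, Lemma 2.13]. The new point is to keep its remainder as a single nonnegative integral over the disc. That integral passes to nonsmooth maps by Fatou's lemma, whether or not they lie in $H^{1/2}$, and it identifies the minimizers.

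The proofs of Theorems 1 and 2 use only the definition of the degree and textbook facts about harmonic and holomorphic functions.

## 2. The harmonic extension and the degree

The facts in this section are standard (see [6] for the degree theory). We include proofs for completeness.

For $a\in\mathbb D$ and $x\in\mathbb S^1$, let $P_a(x)=(1-|a|^2)/|x-a|^2=|m_a'(x)|$ be the Poisson kernel. A direct computation gives
$$
|m_a(x)-m_a(y)|^2=P_a(x)P_a(y)\,|x-y|^2\qquad(x,y\in\mathbb S^1). \tag{2}
$$
So $m_a$ preserves the measure $|x-y|^{-2}dx\,dy$, and $E_q(m_a)=E_q(\mathrm{id})$ for all $q$.

For circle-valued $u$ and $q\ge p$ we have $E_q(u)\le2^{q-p}E_p(u)$. Since $m_a$ is Lipschitz on $\overline{\mathbb D}$, it follows that $E_p(u)<\infty$ implies $E_q(m_a\circ u)<\infty$.

Let $M_ru(x)$ be the mean of $u$ over the arc of length $2(1-r)$ centred at $x$. The Brezis–Nirenberg degree $\deg u$ is, by definition, the winding number about $0$ of the continuous curve $M_ru$, for $r$ close to $1$.

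Throughout, $U$ denotes the harmonic extension of $u$:
$$
U(z)=\int u\,d\omega_z,\qquad d\omega_z=\frac1{2\pi}P_z(x)\,dx .
$$
We write $U_r(x)=U(rx)$ for $x\in\mathbb S^1$.

**Lemma 3.** *Let $1<p<\infty$, let $u\in W^{1/p,p}(\mathbb S^1,\mathbb S^1)$ have degree $d$, and let $a\in\mathbb D$.*

(a) *$|U(z)|\to1$ uniformly as $|z|\to1$. If $u$ is not constant, then $|U|<1$ in $\mathbb D$.*

(b) *For $r$ close to $1$, the curve $U_r$ has winding number $d$. Moreover $\deg(m_a\circ u)=d$.*

(c) *Let $d\ge1$. If $U$ is holomorphic, then $u\in\mathcal B_d$. Moreover $u\in\mathcal B_d$ if and only if $m_a\circ u\in\mathcal B_d$.*

*Proof.* (a) Since $\omega_z$ is a probability measure and $|u|=1$,
$$
1-|U(z)|^2=\int|u-U(z)|^2\,d\omega_z=\frac12\iint|u(x)-u(y)|^2\,d\omega_z(x)\,d\omega_z(y). \tag{3}
$$
This proves the second claim. For the first we may assume $p\ge2$. By Jensen's inequality,
$$
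\big(2-2|U(z)|^2\big)^{p/2}\le\frac1{4\pi^2}\iint|u(x)-u(y)|^pP_z(x)P_z(y)\,dx\,dy .
$$
As $z$ tends to a point of $\mathbb S^1$, the integrand tends to $0$ almost everywhere. By (2), $P_z(x)P_z(y)\le4|x-y|^{-2}$, so dominated convergence applies. Uniformity follows from compactness of $\mathbb S^1$.

(b) On the arc $I$ that defines $M_ru(x)$ we have $|y-rx|\le2(1-r)$, hence $P_{rx}(y)\ge1/(2|I|)$. By (3) and (a),
$$
\frac1{|I|}\int_I|u(y)-U(rx)|^2\,dy\le4\pi\big(1-|U(rx)|^2\big)\longrightarrow0
$$
uniformly in $x$ as $r\to1$. Since $m_a$ is Lipschitz, $M_r(m_a\circ u)-m_a\circ U_r\to0$ uniformly. Also $|m_a\circ U_r|\to1$ uniformly. So, for $r$ close to $1$, $\deg(m_a\circ u)$ is the winding number of $(U_r-a)/(1-\bar aU_r)$. This equals the winding number of $U_r$, because $|a|<|U_r|\le1$. The case $a=0$ shows that this number is $d$.

(c) Suppose $U$ is holomorphic. By (a), (b) and the argument principle, it has exactly $d$ zeros $a_1,\dots,a_d$, counted with multiplicity. The function $G=U/\prod_jm_{a_j}$ is holomorphic and zero-free, and $|G|\to1$ at the boundary. The maximum principle for $G$ and $1/G$ shows that $G$ is a unimodular constant. Thus $u\in\mathcal B_d$.

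If $u\in\mathcal B_d$, then $m_a\circ u$ has degree $d$ and extends holomorphically to a neighbourhood of $\overline{\mathbb D}$, so it lies in $\mathcal B_d$. The converse follows from $m_a^{-1}=m_{-a}$. ∎

## 3. The exponent 4

Note that $E_4(\mathrm{id})=\iint|x-y|^2\,dx\,dy=8\pi^2$. We write $\bar\partial=\partial/\partial\bar z$.

**Proposition 4.** *Let $u\in W^{1/4,4}(\mathbb S^1,\mathbb S^1)$ have degree $d\ge1$. Then*
$$
E_4(u)\ \ge\ 8\pi^2d+32\pi\int_{\mathbb D}(1-|U|^2)\,|\bar\partial U|^2 . \tag{4}
$$
*Moreover, $E_4(u)=8\pi^2d$ if and only if $u\in\mathcal B_d$.*

*Proof.* **Smooth maps.** If $V\in C^\infty(\overline{\mathbb D},\mathbb C)$ has boundary values $v:\mathbb S^1\to\mathbb S^1$, then
$$
E_2(v)\ \le\ 2\pi\int_{\mathbb D}|\nabla V|^2\ =\ 4\pi^2\deg v+8\pi\int_{\mathbb D}|\bar\partial V|^2, \tag{5}
$$
with equality when $V$ is harmonic. Indeed, for harmonic $V$ the first two expressions both equal $4\pi^2\sum_n|n||\hat v(n)|^2$ (Douglas's formula), and Dirichlet's principle gives the inequality for other $V$. The identity on the right follows from $|\nabla V|^2=2\det\nabla V+4|\bar\partial V|^2$ and Stokes' formula $\int_{\mathbb D}\det\nabla V=\pi\deg v$.

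For $\xi,\eta\in\mathbb S^1$ we have $|\xi+\eta|^2=4-|\xi-\eta|^2$, and therefore $|\xi-\eta|^4=4|\xi-\eta|^2-|\xi^2-\eta^2|^2$. So for smooth $u$,
$$
E_4(u)=4E_2(u)-E_2(u^2).
$$
Apply (5) to $V=U$, where it is an equality, and to $V=U^2$. Since $\deg u^2=2d$ and $\bar\partial(U^2)=2U\bar\partial U$, we get
$$
E_4(u)\ge\Big(16\pi^2d+32\pi\int_{\mathbb D}|\bar\partial U|^2\Big)-\Big(8\pi^2d+32\pi\int_{\mathbb D}|U|^2|\bar\partial U|^2\Big).
$$
This is (4). If $u\in\mathcal B_d$, then $U$ and $U^2$ are holomorphic, hence harmonic. Both uses of (5) are then equalities, and $E_4(u)=8\pi^2d$.

**General maps.** By Lemma 3, $\rho_r:=\min|U_r|\to1$, and for $r$ close to $1$ the map $v_r=U_r/|U_r|$ is smooth and has degree $d$. The map $w\mapsto w/|w|$ is $\rho_r^{-1}$-Lipschitz on $\{|w|\ge\rho_r\}$. Also, $U_r$ is an average of the rotates $x\mapsto u(e^{i\theta}x)$, all of which have energy $E_4(u)$. Hence, by Jensen's inequality,
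$$
E_4(v_r)\le\rho_r^{-4}E_4(U_r)\le\rho_r^{-4}E_4(u).
$$
Since $v_r\to u$ in $L^1$, the harmonic extensions of $v_r$ and their derivatives converge pointwise in $\mathbb D$ to $U$ and its derivatives. Apply (4) to $v_r$ and let $r\to1$. The integrands are nonnegative, so Fatou's lemma gives (4) for $u$.

**Equality.** Suppose $E_4(u)=8\pi^2d$. As $d\ge1$, the map $u$ is not constant, so $|U|<1$ in $\mathbb D$. Then (4) forces $\bar\partial U=0$, and $u\in\mathcal B_d$ by Lemma 3(c). ∎

## 4. Proof of Theorem 2

We write $\doteq$ for equality up to a finite positive factor that depends only on the exponents, and $k\cdot b=\operatorname{Re}(\bar kb)$. All integrands are nonnegative, so integrals may be interchanged freely.

The only tool is the classical beta integral known as Feynman's formula:
$$
\int_0^1\frac{t^{\alpha-1}(1-t)^{\beta-1}}{\big(tA+(1-t)B\big)^{\alpha+\beta}}\,dt\ \doteq\ A^{-\alpha}B^{-\beta}\qquad(\alpha,\beta,A,B>0). \tag{6}
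$$
To check it, substitute $t/(1-t)=\tau B/A$. The left side becomes $A^{-\alpha}B^{-\beta}\int_0^\infty\tau^{\alpha-1}(1+\tau)^{-\alpha-\beta}\,d\tau$.

We want to write $|\xi-\eta|^p$ as a positive superposition of the functions $|m_a(\xi)-m_a(\eta)|^q$. We use the coordinate $k=2a/(1+|a|^2)$; the map $a\mapsto k$ is a homeomorphism of $\mathbb D$. In this coordinate $P_a(\xi)=\sqrt{1-|k|^2}/(1-k\cdot\xi)$, so (2) gives
$$
|m_a(\xi)-m_a(\eta)|^q=\frac{(1-|k|^2)^{q/2}\,|\xi-\eta|^q}{(1-k\cdot\xi)^{q/2}(1-k\cdot\eta)^{q/2}}\qquad(\xi,\eta\in\mathbb S^1). \tag{7}
$$
We now apply (6) three times.

**First,** let $b\in\mathbb D$ and let $dw$ denote area measure. Rotate so that $b=|b|$, and integrate out $\operatorname{Im}w$. This gives
$$
\int_{\mathbb D}\frac{(1-|w|^2)^{\frac{q-3}2}}{(1-w\cdot b)^q}\,dw
\ \doteq\ \int_{-1}^1\frac{(1-\lambda^2)^{\frac q2-1}}{(1-\lambda|b|)^q}\,d\lambda
\ \doteq\ (1-|b|^2)^{-q/2}. \tag{8}
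$$
The last step is (6) with $\lambda=2t-1$, $A=1-|b|$ and $B=1+|b|$.

**Second,** let $\mu$ be the image, under $(t,w)\mapsto k=\sqrt t\,w$, of the finite positive measure
$$
t^{\frac{q-p}2-1}(1-t)^{\frac p2-1}(1-|w|^2)^{\frac{q-3}2}\,dt\,dw\qquad\text{on }(0,1)\times\mathbb D .
$$
Use (8) with $\sqrt t\,b$ in place of $b$, and then (6) with $A=1-|b|^2$ and $B=1$:
$$
\int_{\mathbb D}\frac{d\mu(k)}{(1-k\cdot b)^q}
\ \doteq\ \int_0^1\frac{t^{\frac{q-p}2-1}(1-t)^{\frac p2-1}}{(1-t|b|^2)^{q/2}}\,dt
\ \doteq\ (1-|b|^2)^{\frac{p-q}2}. \tag{9}
$$

**Third,** let $\xi\ne\eta$ lie on $\mathbb S^1$. The point $b_t=t\xi+(1-t)\eta$ satisfies $1-|b_t|^2=t(1-t)|\xi-\eta|^2$. Use (6) with $A=1-k\cdot\xi$ and $B=1-k\cdot\eta$, and then (9):
$$
\begin{aligned}
\int_{\mathbb D}\frac{d\mu(k)}{(1-k\cdot\xi)^{q/2}(1-k\cdot\eta)^{q/2}}
&\doteq\int_0^1\big(t(1-t)\big)^{\frac q2-1}\int_{\mathbb D}\frac{d\mu(k)}{(1-k\cdot b_t)^q}\,dt\\
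&\doteq|\xi-\eta|^{p-q}\int_0^1\big(t(1-t)\big)^{\frac p2-1}dt\ \doteq\ |\xi-\eta|^{p-q}.
\end{aligned}
$$

Compare this with (7). For a suitable constant $c>0$, the measure $d\sigma=c\,(1-|k|^2)^{-q/2}d\mu(k)$, written in the variable $a$, satisfies
$$
|\xi-\eta|^p=\int_{\mathbb D}|m_a(\xi)-m_a(\eta)|^q\,d\sigma(a).
$$
This also holds trivially for $\xi=\eta$. Put $\xi=u(x)$ and $\eta=u(y)$, and integrate against $|x-y|^{-2}dx\,dy$:
$$
E_p(u)=\int_{\mathbb D}E_q(m_a\circ u)\,d\sigma(a).
$$
For $u=\mathrm{id}$ this reads $E_p(\mathrm{id})=\sigma(\mathbb D)\,E_q(\mathrm{id})$. Both energies are finite and positive, since $p,q>1$. So $\nu=\sigma/\sigma(\mathbb D)$ is the required probability measure. ∎

## 5. Proof of Theorem 1

The constant in (1) is a beta integral:
$$
E_p(\mathrm{id})=2\pi\int_0^{2\pi}\Big(2\sin\frac\theta2\Big)^{p-2}d\theta=2^p\pi^{3/2}\,\frac{\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)} .
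$$
The case $d=0$ is immediate, since $E_p(u)=0$ exactly when $u$ is constant. Conjugation preserves $E_p$ and reverses the degree, so we may assume $d\ge1$. The case $p=4$ is Proposition 4.

For $1<p<4$, Theorem 2 with $q=4$ gives
$$
\frac{E_p(u)}{E_p(\mathrm{id})}-d=\int_{\mathbb D}\Big(\frac{E_4(m_a\circ u)}{8\pi^2}-d\Big)\,d\nu(a).
$$
Each $m_a\circ u$ belongs to $W^{1/4,4}(\mathbb S^1,\mathbb S^1)$ and has degree $d$, by Lemma 3(b). By Proposition 4 and Lemma 3(c), the integrand is zero for every $a$ if $u\in\mathcal B_d$, and is strictly positive for every $a$ otherwise. This proves both the inequality and the equality case. ∎

**Remark.** Theorem 2 and Lemma 3(b) hold for all exponents. They show that, for each $d$, the normalized minimal energy
$$
\inf\big\{E_p(u)/E_p(\mathrm{id}):\ u\in W^{1/p,p}(\mathbb S^1,\mathbb S^1),\ \deg u=d\big\}
$$
is a nonincreasing function of $p\in(1,\infty)$. Hence the exponents for which (1) holds for all $u$ form an interval. By Theorem 1 and [8, Theorem 1.1], its right endpoint lies in $[4,8]$. We do not determine this endpoint.
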